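\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Optimizers for Gagliardo--Nirenberg inequalities\\ at the endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellazzini, Frank and Visciglia proved that the Gagliardo--Nirenberg inequality for derivatives of order $r$ of functions in $\dot H^s\cap L^p$ has an optimizer if the interpolation parameter satisfies $r/s<\theta<1$. We show that optimizers can exist also at the endpoint $\theta=r/s$. This happens for the first derivative of real functions on the line, for every $1<s<2$ and all large finite $p$. In the opposite direction we show, in every dimension, that there is no endpoint optimizer if $p$ is the Sobolev exponent and $s$, $s-r$ are not integers.
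\end{abstract}

\maketitle

\section{Introduction}

Existence proofs for optimizers usually rest on the fact that a function loses a definite amount when it breaks into distant pieces. This paper is about a situation in which nothing is lost. Let $D=\sqrt{-\Delta}$, $0<r<s$ and $1<p,q<\infty$. The Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|D^r u\|_{L^q}\leq C\,\|u\|_{L^p}^{1-\theta}\,\|D^s u\|_{L^2}^{\theta}
\qquad\forall u\in\dot H^s(\R^d)\cap L^p(\R^d)
\end{equation}
holds under the conditions
\begin{equation}\label{scal}
-r+\frac dq=(1-\theta)\frac dp+\theta\Big(-s+\frac d2\Big),\qquad \frac rs\le\theta\le1 .
\end{equation}
Bellazzini, Frank and Visciglia \cite[Theorem 2.1]{BFV} proved that the best constant is attained if $r/s<\theta<1$. For integer $r$ their result also covers the classical form of the inequality, in which $D^ru$ is replaced by the partial derivatives of order $r$ \cite[Remark 2.1]{BFV}. Earlier existence results include \cite{W} for $r=0$ and \cite{BMT} for derivatives on the line. The recent extension by Esfahani and Karazym \cite{EK} to other orders of differentiation again assumes the strict inequality corresponding to $\theta>r/s$.

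At the endpoint
\begin{equation}\label{end}
\theta=\frac rs,\qquad \frac1q=\frac{1-\theta}p+\frac\theta2,
\end{equation}
the quotient of the two sides of \eqref{GN} is asymptotically unchanged if $u$ is replaced by a sum of distant translates of $u$. So there are always optimizing sequences which tend weakly to zero, however they are translated and dilated. For $p=2$ the Fourier transform shows that there is no optimizer \cite[Example 2.1]{BFV}. One might therefore guess that $\theta>r/s$ is necessary for existence.

For the classical form of the inequality this guess is wrong. In Theorem \ref{ex} we show that the endpoint inequality for real functions on the line,
\begin{equation}\label{GN1}
\|u'\|_{L^q}\le C\,\|u\|_{L^p}^{1-1/s}\,\|D^su\|_{L^2}^{1/s},
\end{equation}
has an optimizer if $1<s<2$ and $p$ is large. We are not aware of an earlier existence result under \eqref{end} with $1<p<\infty$. The reason for existence is a repulsion. For large $p$, near a point of concentration an optimizer of a nearby non-endpoint problem looks like a kink joining $-1$ to $1$. Neighboring kinks have opposite orientations, and they repel each other because the kernel of $D^{2s}$ is positive off the diagonal. Repulsion plays a similar role in the theorem of Frank and Lieb \cite{FL} that the least energy per volume is attained in the liquid drop model.

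Our second result, Theorem \ref{non}, confirms the guess for \eqref{GN} at the Sobolev exponent $p=2d/(d-2s)$, provided $s$ and $s-r$ are not integers. Here two distant copies of an optimizer, with a suitable relative sign, would attract each other. Test functions of this kind were used by Frank, Gontier and Lewin \cite{FGL} for Lieb--Thirring inequalities. In our problem there is no positivity, the interaction might vanish to any order, and we need a unique continuation argument at infinity.

We do not obtain a classification of all endpoint cases. Remark \ref{open} says what is left.

\section{Main results}

We write $\langle u,v\rangle_s=\int\overline{D^su}\,D^sv$, $\|u\|_s=\|D^su\|_{L^2}$ and $\jx=\max\{1,|x|\}$. For $p>2$ we put
$$
a=\frac{2s}{p-2}.
$$

\begin{thm}[Existence of optimizers at the endpoint]\label{ex}
Let $1<s<2$. There is $p_0=p_0(s)<\infty$ such that for $p_0\le p<\infty$ and $q=2sp/(p+2s-2)$ the supremum
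$$
\sup\left\{\frac{\|u'\|_{L^q}}{\|u\|_{L^p}^{1-1/s}\|D^su\|_{L^2}^{1/s}}\ :\ 0\not\equiv u\in\dot H^s(\R)\cap L^p(\R)\ \text{real-valued}\right\}
$$
is attained. Every optimizer satisfies $0<\limsup_{|x|\to\infty}|x|^a|u(x)|<\infty$.
\end{thm}

Since the same supremum is not attained for $p=2$, existence at the endpoint depends on $p$. The next theorem holds for both real and complex scalars.

\begin{thm}[Non-existence of optimizers at the endpoint]\label{non}
Let $0<r<s<d/2$, where neither $s$ nor $s-r$ is an integer. Let $2<p<\infty$ and assume \eqref{end}.
\begin{enumerate}
\item If $p=2d/(d-2s)$, the best constant in \eqref{GN} is not attained.
\item For any such $p$, there is no optimizer with $u\in L^t$ for all $t$ near $d/a$ and $D^ru\in L^t$ for all $t$ near $d/(a+r)$.
\end{enumerate}
\end{thm}

The condition on $s$ and $s-r$ is automatic for $d=1,2$. For $p>2d/(d-2s)$, part (2) implies that $u$ and $D^ru$ cannot both be bounded.

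\begin{remark}
In the setting of part (1), the best constant for $r/s\le\theta<1$ is thus attained if and only if $\theta>r/s$. The `if' part is included in the statement of \cite[Theorem 2.1]{BFV}. As $q$ does not depend on $\theta$ at this exponent, the first step of that proof should be modified as in \cite[Theorem 1.3]{BGMMV}. The quotient for $\theta$ is the endpoint quotient times $(\|u\|_{L^p}/\|u\|_s)^{\theta-r/s}$, so an optimizing sequence with $\|u_n\|_s=1$ has $\liminf\|u_n\|_{L^p}>0$. The refined Sobolev inequality \cite{GMO} then gives a non-zero weak limit after translations and dilations.
\end{remark}

\begin{remark}\label{open}
Our $p_0$ is not explicit. The proof of Theorem \ref{ex} uses that $u$ is real and that $u\mapsto u'$ is local, and we do not know whether \eqref{GN} with the operator $D^r$ itself ever has an endpoint optimizer. For $p\neq2d/(d-2s)$, Theorem \ref{non} excludes only optimizers with the stated integrability.
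\end{remark}

The proof of Theorem \ref{ex} uses two identities for the $\dot H^s$ norm. In both of them $1<s<2$, $2<p<\infty$, and $X$ is the real space $\dot H^s(\R)\cap L^p(\R)$. The first is the source of the repulsion. Its sign is the one found by Musina and Nazarov \cite{MN} for truncations with $1<s<3/2$.

\begin{lem}[Cutting at a local minimum]\label{cut}
Let $f\in X$ satisfy $f(0)=0$ and $f\geq0$ near $0$. Then $f_\pm=f1_{\{\pm x>0\}}\in X$ and, with a constant $c_s>0$,
$$
\langle f_-,f_+\rangle_s=c_s\iint_{x<0<y}\frac{f(x)f(y)}{|x-y|^{1+2s}}\,dx\,dy .
$$
\end{lem}

\begin{lem}[Localization formula]\label{loc}
Let $\chi\in C_c^\infty(\R)$ be real. There is a function $\Gamma_\chi=O(\jx^{-1-2s})$ such that for $u\in X$ and $V=u+\mathrm{const}$,
$$
\|\chi V\|_s^2-\langle u,\chi^2V\rangle_s=\mathcal C_\chi(V):=\int\Gamma_\chi V^2+c_s'\iint\frac{(V(x)-V(y))^2(\chi(x)-\chi(y))^2}{|x-y|^{1+2s}}\,dx\,dy .
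$$
For every neighborhood $J$ of $\supp\chi$, the form $\mathcal C_\chi$ is continuous in the norm $\|V\|_{L^2(\jx^{-1-2s}dx)}+\|V'\|_{L^2(J)}$. Under a simultaneous translation or dilation of $\chi$ and $V$ it transforms like $\|\chi V\|_s^2$.
\end{lem}

In Section \ref{s:ex} we deduce Theorem \ref{ex} from an a priori bound, and in Section \ref{s:non} we prove Theorem \ref{non}. The a priori bound is established in Section \ref{s:lim} and the two lemmas in Section \ref{s:id}.

\section{Existence of optimizers at the endpoint}\label{s:ex}

Fix $1<s<2$. For $p>2$ let $\delta=ap-1=2a+2s-1>0$, and for small $\eps\ge0$ define $q>2$ by
$$
(a+1)q-1=(1+\eps)\delta .
$$
The corresponding $\theta$ in \eqref{scal}, with $d=r=1$, satisfies $\eps=q(s\theta-1)$, so $\eps=0$ is the endpoint. For $u\in X$ put
$$
E(u)=\frac12\|u\|_s^2+\frac1p\int|u|^p,\qquad P(u)=\int|u'|^q,\qquad K_\eps=\sup_{u\not\equiv0}\frac{P(u)}{E(u)^{1+\eps}}.
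$$
We call a function attaining $K_\eps$ a \emph{maximizer}. The maximum of $P(tu)/E(tu)^{1+\eps}$ over $t>0$ is a constant times the $q$-th power of the Gagliardo--Nirenberg quotient of $u$. Hence the optimizers of that quotient are exactly the non-zero multiples of maximizers. For small $\eps>0$ maximizers exist by \cite[Theorem 2.1 and Remark 2.1]{BFV}. (That proof only rescales, translates and takes weak limits, so it applies to real functions.)

If $u$ is a maximizer, then so is
$$
u_{x,R}(t)=R^au(x+Rt),\qquad x\in\R,\ R>0 .
$$
We define the \emph{local length scale} $\ell(x)$ of $u$ as the largest $R$ for which
$$
\int_{-1}^1\Big(|u_{x,R}'|^q+\frac1p|u_{x,R}|^p\Big)=R^{(1+\eps)\delta}\int_{x-R}^{x+R}|u'|^q+\frac{R^\delta}p\int_{x-R}^{x+R}|u|^p\le1 .
$$
Equality holds for $R=\ell(x)$. The function $\ell$ is positive and $1$-Lipschitz, and $\ell(x)\to\infty$ as $|x|\to\infty$. The length scale of $u_{x,R}$ is $\ell(x+R\,\cdot)/R$. On $[-1,1]$ the function $|u_{x,\ell(x)}|$ has oscillation at most $2$ and minimum at most $p^{1/p}\le2$. Therefore
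\begin{equation}\label{pt}
|u(x)|\le4\,\ell(x)^{-a}.
\end{equation}

The following bound says that a maximizer concentrates in only one place, uniformly up to the endpoint.

\begin{prop}\label{one}
There are $\eta,\eps_0>0$ and $p_0<\infty$, depending only on $s$, such that every maximizer with $p\ge p_0$ and $0\le\eps\le\eps_0$ satisfies
\begin{equation}\label{sep}
\max\{\ell(x),\ell(y)\}\ge\eta|x-y|
\end{equation}
for all $x,y\in\R$. Moreover, $|x|^au(x)$ does not tend to zero as $|x|\to\infty$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{ex}]
Fix $p\ge p_0$, let $\eps_n\downarrow0$, and let $u_n$ be maximizers with exponents $q_n\to q$. After translation and scaling, $\ell_n(0)=\min\ell_n=1$. Then \eqref{sep} gives $\ell_n(x)\ge\max\{1,\eta|x|\}$. Covering $\{R\le|x|\le2R\}$ by intervals of radius $\eta R$ and summing dyadically, we obtain
\begin{equation}\label{tight}
\int_\R|u_n'|^{q_n}\le C,\qquad\int_{|x|>R}|u_n'|^{q_n}\le CR^{-\delta}\quad\text{for }R\geq1/\eta.
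\end{equation}
Testing with fixed functions shows that $\liminf K_{\eps_n}\ge K_0>0$. So $E(u_n)$ is bounded, and a subsequence converges weakly in $X$ to some $u$.

Since $s-1>\frac12-\frac1{2s}$, on a bounded interval $J$ we have
\begin{equation}\label{rel}
H^s(J)\subset W^{1,t}(J)\quad\text{compactly, for some }t>2s .
\end{equation}
As $q<2s$, the equality defining $\ell_n(0)=1$ passes to the limit, so $u\not\equiv0$. By \eqref{tight} and \eqref{rel},
$$
\int|u'|^q=\lim\int|u_n'|^{q_n}=\lim K_{\eps_n}E(u_n)^{1+\eps_n}\ge K_0E(u).
$$
Thus $u$ is a maximizer for $\eps=0$. The statement about decay follows from \eqref{pt} and Proposition \ref{one} with $\eps=0$.
\end{proof}

\section{Proof of Theorem \ref{non}}\label{s:non}

Suppose that $u$ is an optimizer as in (1) or (2). Since $p\ne2$, after multiplying $u$ by a constant we have, for some $\kappa>0$ and all $\varphi\in\dot H^s\cap L^p$,
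$$
F(\varphi):=\frac12\|\varphi\|_s^2+\frac1p\int|\varphi|^p-\frac\kappa q\int|D^r\varphi|^q\ge0=F(u).
$$
Note that $q>2$. Put
$$
f_0=u,\quad f_1=D^ru,\quad V_0=|f_0|^{p-2},\quad V_1=\kappa|f_1|^{q-2},\quad g_0=-V_0f_0,\quad g_1=V_1f_1,
$$
and let $s_0=s$, $s_1=s-r$, $b_j=d/2-s_j$ and $t_j=d/b_j$. By Sobolev's inequality $f_j\in L^{t_j}$.

In case (1) we have $t_0=p$ and $t_1=q$. In case (2) we use $p-2=2s_0/a$ and $q-2=2s_1/(a+r)$. In either case $V_j\in L^{d/(2s_j)}$, and H\"older's inequality gives $\gamma>1$ and $C$ such that the quantities
$$
X_b=\sum_j\|\jx^bf_j\|_{L^{t_j}},\qquad Y_b=\sum_j\|\jx^bg_j\|_{L^{t_j'}}
$$
satisfy
\begin{equation}\label{super}
Y_{\gamma b}\le CX_b^\gamma\qquad\text{for all }b\ge0 .
\end{equation}
The Euler--Lagrange equation $D^{2s}u=g_0+D^rg_1$ takes the form
\begin{equation}\label{sys}
f_i=\sum_jI_{ij}g_j,\qquad I_{ij}=D^{-s_i-s_j}.
\end{equation}
The operator $I_{ij}$ is convolution with $c_{ij}|x|^{-b_i-b_j}$ and maps $L^{t_j'}$ to $L^{t_i}$.

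\emph{Step 1. Some decay.} Let $0<b<b_0$ and $\omega=\min\{\jx,L\}^b$. The Stein--Weiss inequality \cite{SW} gives $\||x|^bI_{ij}g\|_{L^{t_i}}\le C\||x|^bg\|_{L^{t_j'}}$. Since $\omega(x)/\omega(y)\le1+(|x|/|y|)^b$, the same bound holds with the weight $\omega$, uniformly in $L$. Moreover,
$$
\|\omega g_j\|_{L^{t_j'}}\le C_\rho+\|V_j\|_{L^{d/(2s_j)}(|x|>\rho)}\|\omega f_j\|_{L^{t_j}} .
$$
For large $\rho$ the last term can be absorbed in \eqref{sys}. Letting $L\to\infty$ we get $X_b<\infty$.

\emph{Step 2. Multipoles.} Assume that $Y_b<\infty$, where $b>0$ and $b-b_0$, $b-b_1$ are not integers. For $\beta<b$ define
$$
T_{j,\beta}=\sum_{|\alpha|=\beta-b_j}\frac{(-1)^{|\alpha|}}{\alpha!}\Big(\int y^\alpha g_j\,dy\Big)\partial^\alpha\delta_0,\qquad h_\beta(\xi)=\sum_j|\xi|^{-s_j}\widehat{T_{j,\beta}}(\xi),
$$
an empty sum being zero. The function $h_\beta$ is homogeneous of degree $\beta-d/2$, and
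\begin{equation}\label{mult}
\sum_jI_{ij}T_{j,\beta}\quad\text{has Fourier transform}\quad|\xi|^{-s_i}h_\beta .
\end{equation}
For $R\ge1$, H\"older's inequality bounds the integral of $|y|^k|g_j|$ by $CR^{k+b_j-b}$, if it is taken over $|y|>R$ when $k+b_j<b$, and over $|y|<R$ when $k+b_j>b$. By Taylor's formula it follows that
\begin{equation}\label{exp}
g_{j,R}(y):=R^{d-b_j}g_j(Ry)1_{\{|y|<1\}}=\sum_{\beta<b}R^{-\beta}T_{j,\beta}+O(R^{-b})
\end{equation}
in the dual of $C^N(\overline{B_1})$, for $N$ large.

Let $f_i^R=\sum_jI_{ij}(g_j1_{B_R})$ and $u^R=f_0^R$, so that $R^{b_i}f_i^R(R\,\cdot)=\sum_jI_{ij}g_{j,R}$. Then
\begin{equation}\label{trunc}
\|f_i-f_i^R\|_{L^{t_i}}\le C\|u-u^R\|_s\le CR^{-b}.
\end{equation}
Let $\beta<b$ be the least index with $h_\beta\not\equiv0$, or $\beta=b$ if there is none. By \eqref{mult}, \eqref{exp} and \eqref{trunc},
\begin{equation}\label{far}
|f_i^R(x)|\le CR^{-\beta-b_i}\Big(\frac R{|x|}\Big)^{b_i+b_0}\ \text{ for }|x|\ge2R,\qquad\|f_i\|_{L^{t_i}(|x|>2R)}\le CR^{-\beta}.
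\end{equation}

\emph{Step 3. All multipoles vanish.} Suppose that $\beta<b$. Fix $y$ with $|y|=4$ and a scalar $\zeta$ with $|\zeta|=1$. For any function $f$ write $\tilde f=\zeta f(\cdot-Ry)$, and let $\Omega=\{|x|<|x-Ry|\}$. On $\Omega$ we use Taylor's formula for the $p$-th power and convexity of the $q$-th power:
\begin{multline*}
\frac1p\big(|u+\tilde u|^p-|u|^p-|\tilde u|^p\big)-\frac\kappa q\big(|f_1+\tilde f_1|^q-|f_1|^q-|\tilde f_1|^q\big)\\
\le-\re\sum_j\overline{g_j}\tilde f_j+CV_0|\tilde u|^2+C\sum_j|\tilde g_j\tilde f_j| .
\end{multline*}
By \eqref{far}, the integral of the last sum over $\Omega$ is $O(R^{-b-\beta})$, and so is the integral of the first sum over $\Omega\setminus B_R$. The integral of the first sum over $B_R$ is $\langle u^R,\tilde u\rangle_s$. By \eqref{trunc} and \eqref{far}, for every fixed $\rho$,
$$
\int_\Omega V_0|\tilde u|^2\le CR^{-2b}+C_\rho R^{-2\beta-2b_0}+C\|V_0\|_{L^{d/(2s)}(|x|>\rho)}R^{-2\beta},
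$$
so this term is $o(R^{-2\beta})$. On $\Omega^c$ we exchange the roles of $u$ and $\tilde u$. Since $F(u)=F(\tilde u)=0$,
\begin{align*}
0\le F(u+\tilde u)&\le\re\big(\langle u,\tilde u\rangle_s-\langle u^R,\tilde u\rangle_s-\langle u,\tilde u^R\rangle_s\big)+o(R^{-2\beta})\\
&=-\re\langle u^R,\tilde u^R\rangle_s+o(R^{-2\beta}),
\end{align*}
where we used \eqref{trunc} again. As $\zeta$ is arbitrary,
$$
R^{2\beta}\langle u^R,u^R(\cdot-Ry)\rangle_s=R^{2\beta}\sum_{i,j}\int\overline{g_{i,R}(x)}\,(I_{ij}g_{j,R})(x-y)\,dx\to0 .
$$

We insert \eqref{exp}, which is allowed because the kernel is smooth on the relevant set. Terms of order less than $\beta$ drop out of both factors by \eqref{mult}. We find that the Fourier transform of the locally integrable, homogeneous function $|h_\beta|^2$ vanishes for $|y|=4$, and hence off the origin. So $|h_\beta|^2$ is a non-zero, non-negative homogeneous polynomial, and its degree is even. But this degree is $2\beta-d=2(k-s_j)$ for some $j$ and some integer $k$, and $s_j$ is not an integer. This is a contradiction.

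Thus $\beta=b$, and \eqref{far} gives $X_{b'}<\infty$ for all $b'<b$. Starting from Step 1 and iterating with \eqref{super}, we conclude that all $X_b$ and $Y_b$ are finite and that all $h_\beta$ vanish. Since $\sum_\beta h_\beta$ is the asymptotic expansion of $|\xi|^s\hat u=\sum_j|\xi|^{-s_j}\hat g_j$ at the origin, $\hat u$ vanishes there to infinite order.

\emph{Step 4. Exponential decay.} Let $\Lambda=\sqrt\gamma>1$ and $\nu=b_i+b_j\in(0,d)$. The term of degree $k$ in the Taylor series of $y\mapsto|x-y|^{-\nu}$ is
$$
Z_k(x,y)=C_k^{\nu/2}\Big(\frac{x\cdot y}{|x||y|}\Big)\frac{|y|^k}{|x|^{\nu+k}},
$$
and the Gegenbauer polynomials satisfy $|C_k^{\nu/2}|\le C_k^{\nu/2}(1)\le(k+1)^{d-1}$ on $[-1,1]$. We sum the tail of the series if $|x|>\Lambda|y|$, and its first $N$ terms otherwise. For $|x|\ge1$ and $N\geq1$ this gives
$$
\Big||x-y|^{-\nu}-\sum_{k<N}Z_k(x,y)\Big|\le CN^d\Big(\frac{\Lambda|y|}{|x|}\Big)^N+\frac{1_{\{|x|\le\Lambda|y|\}}}{|x-y|^\nu}.
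$$
Given $b\geq0$, use this for the kernel of $I_{ij}$ with $N=\lceil b+2d-b_j\rceil$. The subtracted terms contribute $\sum_{\beta<b+2d}\sum_jI_{ij}T_{j,\beta}=0$ to \eqref{sys}. Therefore, with constants independent of $b$,
$$
X_b\le X_0+C(b+1)^d\Lambda^bY_{b+4d}+C\Lambda^bY_b\le C\gamma^bY_{b+4d}\le C\gamma^bX_{(b+4d)/\gamma}^\gamma .
$$
Let $m_k=\gamma^{-k}\log X_b$ with $b=\gamma^k+4d/(\gamma-1)$. Then $m_k\le m_{k-1}+\log\gamma+C\gamma^{-k}$, so $m_k\le k\log\gamma+C$. Hence $X_{\gamma^k}\le(C\gamma^k)^{\gamma^k}$, and
$$
\|u\|_{L^{t_0}(|x|>eC\gamma^k)}\le e^{-\gamma^k}\qquad\text{for all }k .
$$
So $e^{c|x|}u\in L^1$ for some $c>0$, and $\hat u$ is real analytic. By Step 3, $u\equiv0$, which is absurd.\qed

\section{The limit $p\to\infty$}\label{s:lim}

In this section we prove Proposition \ref{one}, in the notation of Section \ref{s:ex}. Throughout, $p$ is large and $\eps$ is small. As $p\to\infty$ and $\eps\to0$ we have $a\to0$ and $q\to2s$.

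We use three properties of a maximizer $u$. For all $\varphi,u_1,u_2\in X$,
\begin{gather}
\langle u,\varphi\rangle_s+\int|u|^{p-2}u\varphi=\kappa\int|u'|^{q-2}u'\varphi',\qquad\kappa=\frac{qE(u)}{(1+\eps)P(u)},\label{EL}\\
\kappa(q-1)\int|u'|^{q-2}\varphi'^2\le(1+2\eps)\Big(\|\varphi\|_s^2+(p-1)\int|u|^{p-2}\varphi^2\Big),\label{St}\\
P(u_1)+P(u_2)\ge P(u)\quad\Longrightarrow\quad E(u_1)+E(u_2)\ge E(u).\label{Sp}
\end{gather}
The first two come from the first and second variations of $K_\eps E^{1+\eps}-P\geq0$, together with the Cauchy--Schwarz bound $(E'\varphi)^2\le2E\,E''(\varphi,\varphi)$. The third follows from the superadditivity of $t^{1+\eps}$.

If $\min\ell\le1$, then $\kappa\le\kappa_0(s)$. Indeed, in this case $E+P\ge1$. So either $E\le P$, or $E\ge1/2$ and $E/P=K_\eps^{-1}E^{-\eps}\le2K_\eps^{-1}$. A fixed test function with $|\varphi|\le1$ bounds $K_\eps$ from below, uniformly in $p$ and $\eps$.

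We call a sequence of maximizers $u_n$ with $p_n\to\infty$ and $\eps_n\to0$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $\min\ell_n\le1$ and $\sup_{n,x}\int_x^{x+1}u_n^4<\infty$;
\item[(ii)] there is a set $S\subset\R$, whose points have mutual distances at least $1$, such that $\liminf_n\min_J\ell_n>0$ for every compact interval $J\subset\R\setminus S$.
\end{enumerate}
We often omit the index $n$ from $p$, $q$, $\eps$ and $\kappa$.

\begin{lem}\label{comp}
An admissible sequence has a subsequence which converges in $L^2(\jx^{-\mu}dx)$, for every $\mu>1$, to a function $U$ with $|U|\le1$. On compact intervals $J\subset\R\setminus S$ it converges uniformly and in $W^{1,t}(J)$ for some $t>2s$, and
\begin{equation}\label{bd}
\sup_n\Big(\|u_n\|_{H^s(J)}+\int_J|u_n|^{p}\Big)<\infty .
\end{equation}
\end{lem}

\begin{proof}
By (ii), $\int_J(|u_n'|^q+p^{-1}|u_n|^p)$ is bounded. So a subsequence converges locally uniformly off $S$, and the limit satisfies $|U|\le1$. The weighted convergence follows from (i). For $\chi\in C_c^\infty(\R\setminus S)$, equation \eqref{EL} with $\varphi=\chi^2u_n$ and Lemma \ref{loc} give
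$$
\|\chi u_n\|_s^2+\int\chi^2|u_n|^p=\mathcal C_\chi(u_n)+\kappa\int|u_n'|^{q-2}u_n'(\chi^2u_n)'\le C .
$$
This proves \eqref{bd}, and \eqref{rel} gives the rest.
\end{proof}

We call such a $U$ a \emph{profile} with singular set $S$. The class of profiles is invariant under translations, reflection and change of sign. The next lemma expresses the repulsion.

\begin{lem}\label{contact}
If a profile satisfies $U(x_*)=1$ at a point $x_*\notin S$, then $U=1$ a.e.\ on $(-\infty,x_*)$ or on $(x_*,\infty)$.
\end{lem}

\begin{proof}
We may take $x_*=0$. Choose a smooth $\zeta\ge0$ with compact support in $\{x\notin S:U(x)>1/2\}$, such that $\zeta=1+x^2$ on an interval $J=[-\rho,\rho]$. Choose $t_n\downarrow0$ with $\|u_n-U\|_{L^\infty(J)}=o(t_n)$ and put $v_n=u_n-t_n\zeta$. The maximum of $v_n$ over $J$ is $M_n=1-t_n+o(t_n)\le1$, and it is attained at points $x_n\to0$. For large $n$ we have $|v_n|\le|u_n|$, and $\langle u_n,\zeta\rangle_s=\int u_nD^{2s}\zeta$ is bounded. Hence
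$$
E(v_n)\le E(u_n)+o(1),\qquad P(v_n)=P(u_n)+o(1).
$$

Let $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For fixed $L>\rho$ put $\chi_L=\chi(\cdot/L)$ and $\psi_n=M_n\chi_L$. The function $f=\psi_n-v_n$ is non-negative on $J$ and vanishes at $x_n$. Cut it there into $f_\pm$, as in Lemma \ref{cut}, and set $w_\pm=\psi_n-f_\pm$. Each of $w_\pm$ equals $v_n$ on one side of $x_n$ and $\psi_n$ on the other. Therefore
\begin{align*}
P(w_-)+P(w_+)&=P(v_n)+P(\psi_n),\\
E(w_-)+E(w_+)&=E(v_n)+E(\psi_n)-\langle f_-,f_+\rangle_s .
\end{align*}
Since $P(\psi_n)$ has a positive limit, \eqref{Sp} applies for large $n$. It yields
$$
c_s\iint_{x<x_n<y}\frac{f(x)f(y)}{|x-y|^{1+2s}}\,dx\,dy\le E(\psi_n)+o(1)\le CL^{1-2s}+o(1).
$$
On $J\times J$ we use Fatou's lemma. On the rest of the domain of integration the kernel is at most $C\jx^{-s-1/2}\langle y\rangle^{-s-1/2}$, and $f\to\chi_L-U$ in $L^1(\jx^{-s-1/2}dx)$. Letting $n\to\infty$ and then $L\to\infty$, we find
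$$
\iint_{x<0<y}\frac{(1-U(x))(1-U(y))}{|x-y|^{1+2s}}\,dx\,dy\le0 .
$$
As $U\le1$, the lemma follows.
\end{proof}

Where a profile does not reach the value $1$, it obeys a universal bound. We obtain this by combining the equation with the stability inequality, as is customary for Lane--Emden equations; see, e.g., \cite{Fa}.

\begin{lem}\label{free}
Let $U$ be a profile. Assume that $(x_0-2R,x_0+2R)$ does not meet $S$ and that $U<1$ there. Then $\|U(x_0+R\,\cdot)\|_{H^s(-1,1)}\le C_0$, where $C_0$ depends only on $s$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(x_0-2R,x_0+2R)$, $V_n=1+u_n$ and $V=1+U$. We use \eqref{St} with $\varphi=\chi V_n$ and \eqref{EL} with $\varphi=\chi^2V_n$. Since $|(\chi V_n)'|^2\ge u_n'(\chi^2V_n)'$, Lemma \ref{loc} gives
$$
(q-2-2\eps)\|\chi V_n\|_s^2\le(q-1)\mathcal C_\chi(V_n)+C\int\chi^2|u_n|^{p-2}\big(|V_n|+pV_n^2\big).
$$

The last integral tends to zero. To see this, note that the $u_n$ are uniformly $\frac12$-H\"older near $\supp\chi$. So $|u_n|$ stays within $1/p$ of its maximum over $\supp\chi$ on an interval of length $c/p^2$, and \eqref{bd} gives $|u_n|\le1+Cp^{-1}\log p$ on $\supp\chi$. The set where $|u_n|\le1-3p^{-1}\log p$ contributes $o(1)$. On the rest of $\supp\chi$ we have $u_n<0$ for large $n$, because $U<1$. There $|V_n|\le Cp^{-1}\log p$, and the contribution is $o(1)$ by \eqref{bd}. In the limit,
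\begin{equation}\label{cacc}
(2s-2)\|\chi V\|_s^2\le(2s-1)\,\mathcal C_\chi(V).
\end{equation}

From now on we use only \eqref{cacc} and $0\le V\le2$, so we may assume $x_0=0$ and $R=1$. Take $\chi=\zeta^m$, where $m>1/(2-s)$ is an integer, $0\le\zeta\in C_c^\infty(-2,2)$ and $\zeta=1$ on $[-1,1]$. With $\bar\chi=\max\{\chi(x),\chi(y)\}$ we have
$$
|\chi(x)-\chi(y)|\le C|x-y|\bar\chi^{1-1/m},\qquad\bar\chi|V(x)-V(y)|\le|(\chi V)(x)-(\chi V)(y)|+C|x-y| .
$$
Since $V$ is bounded, H\"older's inequality yields
$$
\mathcal C_\chi(V)\le C+C\big(1+\|(\chi V)'\|_{L^2}\big)^{2-2/m}\int_0^1h^{3-2s-2/m}\,dh\le C\big(1+\|\chi V\|_s\big)^{2-2/m}.
$$
Together with \eqref{cacc} this bounds $\|\chi V\|_s$.
\end{proof}

\begin{lem}\label{rigid}
\begin{enumerate}
\item A non-constant profile with $S=\emptyset$ coincides with $\sgn x$ or with $-\sgn x$ outside a bounded set.
\item There is $\tau=\tau(s)\in(0,1)$ such that every profile with $\int_{-1}^1|U-\sgn|\le\tau$ satisfies $U=\sgn x$ for a.e.\ $|x|>1$.
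\end{enumerate}
\end{lem}

\begin{proof}
(1) If $U<1$ everywhere, then Lemma \ref{free} gives $\int_{-R}^R|U'|^2\le C/R$ for all $R$, so $U$ is constant. Thus $U$ takes the value $1$, and likewise the value $-1$. Now apply Lemma \ref{contact} to $U$ and $-U$.

(2) One of the intervals $(0,\frac12)$, $(\frac12,1)$ does not meet $S$. Suppose that $U<1$ on it, and let $I$ be its middle half. By Lemma \ref{free} and \eqref{rel}, $\|U-1\|_{W^{1,2s}(I)}$ tends to zero with $\tau$, uniformly in $U$. In particular $0<U<1$ on $I$ if $\tau$ is small. Fix a non-zero $0\le\chi\in C_c^\infty(I)$ and pass to the limit in \eqref{EL} with $\varphi=\chi$. The term with $|u_n|^{p-2}u_n$ disappears, and $\int D^{2s}\chi=0$, so
$$
\Big|\int(U-1)D^{2s}\chi\Big|\le\kappa_0\int_I|U'|^{2s-1}|\chi'| .
$$
The right side tends to zero with $\tau$. On the other hand, $D^{2s}\chi=c_s|x|^{-1-2s}*\chi>0$ off $\supp\chi$, and $U\le1$. Hence
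$$
\int(U-1)D^{2s}\chi\le\int_{-1}^1(U-1)D^{2s}\chi\le-2\int_{-1}^0D^{2s}\chi+C\tau .
$$
For small $\tau$ this is a contradiction. So $U(x_*)=1$ for some $x_*\in(0,1)\setminus S$. As $\tau<1$, we cannot have $U=1$ on $(-\infty,x_*)$, and Lemma \ref{contact} gives $U=1$ on $(x_*,\infty)$. The same argument applies to $-U(-x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{one}]
Call a maximizer \emph{$\eta$-separated} if \eqref{sep} holds whenever $|x-y|\le1$. This property passes from $u$ to $u_{z,\rho}$ if $\rho\le1$. If $z$ minimizes $\ell$ on an interval $I$ of length one, it gives $\ell(x)\ge\eta|x-z|$ on $I$. By \eqref{pt}, for $a\le1/8$,
\begin{equation}\label{L4}
\int_Iu^4\le C\eta^{-4a}.
\end{equation}
Consequently, for fixed $\eta$, any sequence of $\eta$-separated maximizers with $\min\ell_n\le1$, $p_n\to\infty$ and $\eps_n\to0$ has an admissible subsequence: take for $S$ the zero set of a locally uniform limit of $\min\{\ell_n,1\}$. Put
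$$
\mathcal D(u)=\min_\pm\int_{-1}^1|u\pm\sgn| .
$$

\emph{Step 1. A small length scale produces a kink.} We claim that there are $\eta\in(0,1)$, $p_0$ and $\eps_0$ with the following property. If $p\ge p_0$, $\eps\le\eps_0$, $u$ is $\eta$-separated and $\ell(x)\le\eta$, then
\begin{equation}\label{kink}
\mathcal D(u_{z,\rho})\le\tau\qquad\text{for some $z,\rho$ with }\ |z-x|\le\tfrac1{10},\quad\ell(z)\le\rho\le\tfrac1{10}.
\end{equation}
Otherwise there are counterexamples $u_n$, with $x=0$, $\eta_n=1/n$, $p_n\ge n$ and $\eps_n\le1/n$. We select a point as in the doubling argument of \cite{PQS}. Let $z_n$ minimize $\ell_n(z)/(\frac1{10}-|z|)$ over $|z|<\frac1{10}$, and put $\rho_n=\ell_n(z_n)\le1/n$. The length scale of $v_n=(u_n)_{z_n,\rho_n}$ equals $1$ at the origin and is at least $1/2$ on $[-n/20,n/20]$. Since $\eta_n^{a_n}\to1$, \eqref{L4} shows that $(v_n)$ is admissible with $S=\emptyset$.

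Let $U$ be a profile of this sequence. By \eqref{bd}, $p^{-1}\int_{-1}^1|v_n|^p\to0$, so $\int_{-1}^1|U'|^{2s}=1$. By Lemma \ref{rigid}(1), $\mathcal D(U(L\,\cdot))<\tau$ for some $L\ge1$. Then \eqref{kink} holds with $z=z_n$ and $\rho=L\rho_n$ for large $n$ along the subsequence, a contradiction. From now on $\eta$ is fixed.

\emph{Step 2. A kink persists at larger scales.} After increasing $p_0$ and decreasing $\eps_0$, every $\eta$-separated maximizer with $\min\ell\le1$ satisfies
\begin{equation}\label{pers}
\mathcal D(u)\le\tau\quad\Longrightarrow\quad\mathcal D(u_{0,2})\le\tau .
\end{equation}
Indeed, a sequence of counterexamples would give a profile with $\mathcal D(U)\le\tau\le\mathcal D(U(2\,\cdot))$. But Lemma \ref{rigid}(2) shows that $\mathcal D(U(2\,\cdot))\le\tau/2$.

\emph{Step 3. Two kinks are incompatible.} Suppose that \eqref{sep} fails for maximizers $u_n$ with $p_n\to\infty$ and $\eps_n\to0$. Among the pairs with $\max\{\ell_n(x),\ell_n(y)\}\le\eta|x-y|$ choose one with least distance. This is possible because $\ell_n$ is continuous, positive and tends to infinity. After translation and scaling the pair is $\{0,1\}$. Then $u_n$ is $\eta$-separated and $\ell_n(0),\ell_n(1)\le\eta$. Let $U$ be a profile of $(u_n)$.

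By \eqref{kink} and repeated use of \eqref{pers}, there are $|z_n|\le\frac1{10}$ and $\frac1{10}\le\rho_n\le\frac15$ with $\mathcal D((u_n)_{z_n,\rho_n})\le\tau$. Lemma \ref{rigid}(2), applied to this rescaled sequence, shows that $U=\pm\sgn x$ for $|x|>\frac3{10}$. In the same way $U=\pm\sgn(x-1)$ for $|x-1|>\frac3{10}$. By the first statement $U$ is constant on $(\frac3{10},\infty)$, and by the second it is not. This proves \eqref{sep} for suitable $p_0$ and $\eps_0$.

Finally, by \eqref{sep} all rescalings of a maximizer are $\eta$-separated. Apply Step 1 to a rescaling with $\ell(0)\le\eta$, and then Step 2. We get $z$ and $\rho$ with $\mathcal D(u_{z,2^k\rho})\le\tau<1$ for all $k\geq0$. If $|x|^au(x)\to0$, these numbers would tend to $2$.
\end{proof}

\section{Two identities for the $\dot H^s$ norm}\label{s:id}

\begin{proof}[Proof of Lemma \ref{cut}]
Put $w=f'$ and recall that
\begin{equation}\label{gag}
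\|f\|_s^2=c\iint\frac{(w(x)-w(y))^2}{|x-y|^{2s-1}}\,dx\,dy .
\end{equation}
For small $t>0$ we have $\int_{-t}^0w\le0\le\int_0^tw$. So the mean of $w$ over $(-t,t)$ is controlled by the deviation of $w$ from that mean, and
$$
\int_{-t}^tw^2\le\frac Ct\int_{-t}^t\int_{-t}^t(w(x)-w(y))^2\,dx\,dy .
$$
Multiplying by $t^{1-2s}$, integrating in $t$ and using \eqref{gag}, we see that $|x|^{1-s}w$ is square integrable near $0$. It is also square integrable at infinity, by H\"older's inequality, because \eqref{GN1} gives $w\in L^q$ for some $2<q<2s$.

It follows that \eqref{gag} is finite for $w1_{\{\pm x>0\}}$. Thus $f_\pm\in X$, and
$$
\langle f_-,f_+\rangle_s=-2c\iint_{x<0<y}w(x)w(y)(y-x)^{1-2s}\,dx\,dy .
$$
This integral converges absolutely by Hilbert's inequality. To conclude, insert
$$
(y-x)^{1-2s}=2s(2s-1)\int_{-\infty}^x\int_y^\infty(y'-x')^{-1-2s}\,dy'\,dx'
$$
and use Fubini's theorem and $f(0)=0$.
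\end{proof}

\begin{proof}[Proof of Lemma \ref{loc}]
Let $\Delta_hf=f(\cdot+h)-f$ and $Q_h(f,g)=\int\Delta_hf\,\Delta_hg$. The form $4Q_h-Q_{2h}$ has symbol $16\sin^4(h\xi/2)$, so
$$
\langle f,g\rangle_s=c\int_0^\infty\big(4Q_h(f,g)-Q_{2h}(f,g)\big)\frac{dh}{h^{1+2s}}.
$$
With $m_h=\frac12\big((\Delta_h\chi)^2+(\Delta_{-h}\chi)^2\big)$, a direct computation gives
$$
Q_h(\chi V,\chi V)-Q_h(V,\chi^2V)=\int V\,V(\cdot+h)(\Delta_h\chi)^2=\int m_hV^2-\frac12\int(\Delta_hV)^2(\Delta_h\chi)^2 .
$$
Since $m_h=h^2\chi'^2+O(h^4)$, the function
$$
\Gamma_\chi=c\int_0^\infty(4m_h-m_{2h})\frac{dh}{h^{1+2s}}
$$
is bounded. For large $|x|$, $m_h(x)$ vanishes unless $h=|x|+O(1)$, so $\Gamma_\chi=O(\jx^{-1-2s})$.

For $h$ below some $h_0>0$ we have $\int(\Delta_hV)^2(\Delta_h\chi)^2\le Ch^4\|V'\|_{L^2(J)}^2$. The integral of the same quantity against $h^{-1-2s}dh$ over $h>h_0$ is at most $C\int V^2\jx^{-1-2s}$. Since $s<2$, we may integrate the corresponding terms with $h$ and $2h$ separately. This gives the formula, with $c_s'=c(4^s-4)/4$, and also the continuity of $\mathcal C_\chi$. The behavior under translations and dilations is clear from the definition of $\Gamma_\chi$.
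\end{proof}

\end{document}
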